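# Semilinear Inductive Invariants for Branching Vector Addition Systems via Stable Runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizière, Leroux and Sutre recently proved that a semilinear set containing the reachability set of a branching vector addition system (BVAS) always contains a semilinear inductive invariant. This makes BVAS reachability decidable. We give a short, self-contained proof of their theorem. The invariant is grown in rounds. Each round absorbs the targets of all runs above one new run, so termination follows from Kruskal's tree theorem.

## 1. Introduction

**Context.** A BVAS derives vectors of natural numbers by rules that sum several derived vectors and add a constant. The model arose in computational linguistics [14], equational tree automata [17] and linear logic [4]. When all rules are unary it is a vector addition system (VAS). Reachability for VAS was shown decidable by Mayr [12] and Kosaraju [7], and Leroux [9, 10] later proved that non-reachability is always certified by a semilinear inductive invariant. Bizière, Leroux and Sutre [1] extended this to BVAS in 2026. Theirs is the only earlier proof that we know of.

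**Challenges of the Invariant Construction.** A reachability set is a finite union of translates of monoids, which need not be semilinear. To build an invariant, one replaces such a piece by a semilinear approximation and adds the points lying deep inside it. Two difficulties arise. A branching run may combine arbitrarily many added points, and the process has to stop.

In [1], the runs not yet captured are described by a graph whose nodes are runs paired with cones. The cones must be constant on strongly connected components. Each round removes a bottom component, restores this condition by a face-stripping theorem, and decreases a lexicographic rank. Safety of the added points is proved in an auxiliary model, well-structured VAS. The almost semilinearity of reachability sets is imported from [2], which builds on Leroux's work.

**Contributions.** Our proof needs no graph of runs, face stripping, rank or auxiliary model.

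- The only object kept between rounds is a semilinear set $A$. A round finds a run whose target is outside $A$, and enlarges $A$ to contain the targets of all larger runs. The runs found form a bad sequence in a well-quasi-order, so there are finitely many rounds.
- The piece to approximate is given by a *stable run*, defined by minimizing the dimension of a vector space. Two short lemmas on stable runs (Section 6) do the work of the graph and of face stripping.
- We also prove, in the weak form that we need, the geometric result that [1] imports (Section 4). We thus assume only classical facts on well-quasi-orders, semilinear sets and convex cones.

**Related work.** Several ingredients are not ours. Attractors, the safe linearization statement of Section 5, and the transfer of a surplus between siblings in Section 7 come from [1]. A forward-only construction for plain VAS, using interior vectors of periodic sets, appears in [3]. The order on branching runs is from [2] and extends the order on VAS runs of [6, 9, 11]. Section 4 is a condensed account of known results: Section 4.1 follows Leroux's intraproduction argument [10], and Section 4.2 recasts the bounded-branching argument of [2] in terms of configurations. What is new is the termination argument and the use of stable runs.

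## 2. Preliminaries

**Orders.** A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has terms $x_m\preceq x_n$ with $m<n$. Every subset of a wqo then has a finite subset lying below all of it. Finite products and finite disjoint unions of wqos are wqos. In particular, $\mathbb N^d$ is a wqo componentwise (Dickson's lemma).

Consider finite ordered trees labeled in a quasi-order. A tree $s$ *embeds* in $t$ if $t$ has a subtree $t'$ whose root label dominates that of $s$, and the immediate subtrees of $s$ embed, in order, in distinct immediate subtrees of $t'$. By Kruskal's theorem [8], embedding is a wqo when the labels form a wqo.

**Semilinear Sets.** A set $P\subseteq\mathbb Z^d$ is *periodic* if it contains $0$ and is closed under addition. We write $x\le_P y$ when $y-x\in P$. A *linear set* is a set $b+M$ with $M$ periodic and finitely generated. By Dickson's lemma, $\le_M$ is a wqo on $b+M$. *Semilinear sets* are finite unions of linear sets, and they are exactly the sets definable in Presburger arithmetic [5]. We use Parikh's theorem [13] in the following form: in a finite directed graph with edge labels in $\mathbb Z^d$, the label sums of the closed walks at a given vertex form a semilinear set.

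**Cones.** Let $C(P)$ be the closure in $\mathbb R^d$ of the convex cone spanned by $P$. A periodic set $P\subseteq\mathbb N^d$ is *polyhedral* if $C(P)$ is spanned by finitely many integer vectors. A set is *tame* if it is a finite union of sets $b+P$ with $b\in\mathbb N^d$ and $P$ polyhedral. Semilinear subsets of $\mathbb N^d$ are tame.

**Lemma 2.1.** *Coordinate projections of polyhedral sets are polyhedral, and hence projections of tame sets are tame. A tame periodic set is polyhedral.*

*Proof.* Finitely generated cones are closed. So $C(\pi(P))=\pi(C(P))$ for every projection $\pi$ and polyhedral $P$. Now let $P=\bigcup_i(b_i+P_i)$ be periodic, with finitely many polyhedral $P_i$. For $p\in P_i$ we have $b_i+\mathbb Np\subseteq P$, so $p\in C(P)$. Hence $C(P)$ is the sum of the cones $\mathbb R_{\ge0}b_i$ and $C(P_i)$. ∎

**Linearizations.** Let $P$ be polyhedral, and let $V$ be the vector space that it spans. The Minkowski–Weyl theorem [16] gives a finite set $E$ of linear forms with integer coefficients, none identically zero on $V$, such that
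$$C(P)=\{v\in V\mid \ell(v)\ge0\text{ for all }\ell\in E\}.$$
For $n\in\mathbb N$, we associate with $P$ the sets
$$Q_n=\{q\in P-P\mid \ell(q)\ge n\text{ for all }\ell\in E\},\qquad Q=Q_0 .$$
They are semilinear, because $P-P$ is a subgroup of $\mathbb Z^d$ and so is finitely generated. We have $P\subseteq Q\subseteq\mathbb N^d$ and $Q_n+Q\subseteq Q_n\subseteq Q$. The set $Q$ is the closed linearization of $P$, and $Q_n$ consists of its points at depth at least $n$.

**Lemma 2.2.**

1. *Let $g,v\in P-P$ with $\ell(v)>0$ for all $\ell\in E$. Then $g+kv\in P$ for some $k\in\mathbb N$.*
2. *If $Y+Q\subseteq Y\subseteq B+Q$ for a finite set $B\subseteq\mathbb N^d$, then $Y$ is semilinear.*

*Proof.* For the first item, write $g=p-p'$ with $p,p'\in P$. For a large integer $h$, all forms of $E$ are positive on $w=hv-p'$, so $w$ is in the relative interior of $C(P)$. A convex set and its closure have the same relative interior [15, Theorem 6.3]. Thus $w$ is a nonnegative combination of vectors of $P$. By Carathéodory's theorem these can be taken linearly independent, which makes the coefficients rational. So $mw\in P$ for some integer $m\ge1$, and $g+mhv=p+(m-1)p'+mw\in P$.

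For the second item, two vectors of $Q$ satisfy $q\le_Q q'$ exactly when $\ell(q)\le\ell(q')$ for all $\ell\in E$. By Dickson's lemma, $\le_Q$ is a wqo on $Q$, hence on $B+Q$. Therefore $Y=F+Q$ for some finite $F$. ∎

## 3. Attractors for Branching VAS and Overview of the Proof

A *BVAS* is a tuple $(\Delta_1,\dots,\Delta_r)$ of finite subsets of $\mathbb Z^d$. It is a *VAS* if $r=1$. *Configurations* are vectors of $\mathbb N^d$. A *step* consists of configurations $x_1,\dots,x_n$, its *premises*, and a configuration $y$, its *conclusion*, such that the *action* $y-\sum_jx_j$ belongs to $\Delta_n$.

Given a set $S$ of initial configurations, an *inductive invariant* is a set of configurations that contains $S$ and is closed under steps. The least one is the reachability set $\mathrm{Reach}(S)$.

**Theorem 3.1.** *For every BVAS and all semilinear sets $S,\Phi\subseteq\mathbb N^d$ with $\mathrm{Reach}(S)\subseteq\Phi$, some semilinear inductive invariant is contained in $\Phi$.*

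The main theorem of [1] is the case where $S$ is finite. Decidability of reachability follows as it does there. Given a configuration $c$, search in parallel for a derivation of $c$ and for a Presburger formula defining an inductive invariant that omits $c$. By the theorem with $\Phi=\mathbb N^d\setminus\{c\}$, one of the searches succeeds.

For $I\subseteq\mathbb N^d$, write $x\to_I y$ if some step with conclusion $y$ has one premise $x$ and all its other premises in $I$. Let $\mathrm{Post}_I(X)$ be the set of $y$ such that $x\to_I^*y$ for some $x\in X$. A vector of $\mathbb N^d$ can be added to both one premise and the conclusion of a step. This gives *monotony*: $x\to_I^*y$ implies $x+v\to_I^*y+v$ for $v\in\mathbb N^d$. Applying it twice shows that, for vectors in $\mathbb N^d$,
$$c+x\to_I^*c+y\ \text{ and }\ c+x'\to_I^*c+y'\quad\Longrightarrow\quad c+x+x'\to_I^*c+y+y'.\tag{1}$$

Fix a presentation $S=\bigcup_i(s_i+M_i)$ by linear sets, and put $R=\mathrm{Reach}(S)$. A *run* is a finite ordered tree of configurations with two properties. Each internal node is the conclusion of a step whose premises are its children. Each leaf has a *tag* $i$ and belongs to $s_i+M_i$.

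The root configuration of a run $\rho$ is its *target* $\mathrm{tgt}(\rho)$. Its subtrees are its *subruns*, and $\rho[j]$ is the $j$th immediate one. The set of all targets is $R$. The runs having $\alpha$ as a subrun have exactly the targets in $\mathrm{Post}_R(\{\mathrm{tgt}(\alpha)\})$.

To order runs, label each internal node by its arity, its action and its tuple of premises. Such labels are compared by equality of arities and actions and by $\le$ on premises. Label each leaf by its tag $i$ and its configuration, compared by equality of tags and by $\le_{M_i}$. Write $\rho\trianglelefteq\sigma$, and say that $\sigma$ is *above* $\rho$, if $\mathrm{tgt}(\rho)\le\mathrm{tgt}(\sigma)$ and $\rho$ embeds in $\sigma$. This is a wqo by Kruskal's theorem.

Unfolding the definition, $\rho\trianglelefteq\sigma$ holds exactly when $\mathrm{tgt}(\rho)\le\mathrm{tgt}(\sigma)$ and some subrun $\sigma'$ of $\sigma$ *matches* $\rho$, in one of two ways:

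- both are leaves with the same tag $i$, and $\mathrm{tgt}(\rho)\le_{M_i}\mathrm{tgt}(\sigma')$;
- their roots have the same arity and action, and $\rho[j]\trianglelefteq\sigma'[j]$ for all $j$.

Define
$$P_\rho=\{\mathrm{tgt}(\sigma)-\mathrm{tgt}(\rho)\mid\rho\trianglelefteq\sigma\}.$$
Put $P^\circ_\rho=M_i$ if $\rho$ is a leaf with tag $i$, and $P^\circ_\rho=\sum_jP_{\rho[j]}$ otherwise.

**Lemma 3.2.** *For every run $\rho$ with target $c$,*
$$P_\rho=\{y\in\mathbb N^d\mid\exists x\in P^\circ_\rho:\ c+x\to_R^*c+y\}.\tag{2}$$
*The set $P_\rho$ is periodic. Moreover, $P_\rho\subseteq P_\sigma$ if $\rho$ is a subrun of $\sigma$ or $\rho\trianglelefteq\sigma$.*

*Proof.* The targets of the runs matching $\rho$ form the set $c+P^\circ_\rho$, which gives (2). Periodicity follows from (1) and (2) by induction on $\rho$. The inclusions $P_{\sigma[j]}\subseteq P^\circ_\sigma\subseteq P_\sigma$ settle the case of subruns.

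For $\rho\trianglelefteq\sigma$ we use induction on $\rho$. Let $\sigma'$ be a subrun of $\sigma$ matching $\rho$. Then $P^\circ_\rho\subseteq P^\circ_{\sigma'}$ and $c\le\mathrm{tgt}(\sigma')$. By (2) and monotony, $P_\rho\subseteq P_{\sigma'}\subseteq P_\sigma$. ∎

**Lemma 3.3.** *Let $b+M\subseteq\mathbb N^d$ be a linear set. Every infinite sequence of runs with targets in $b+M$ has terms $\tau_m\trianglelefteq\tau_n$ with $m<n$ and $\mathrm{tgt}(\tau_m)\le_M\mathrm{tgt}(\tau_n)$. The set $R\cap(b+M)$ is a finite union of sets $\mathrm{tgt}(\rho)+(P_\rho\cap M)$.*

*Proof.* On these runs, the conjunction of $\trianglelefteq$ and of $\le_M$ on targets is a wqo. For the second claim, let $\rho$ range over a finite set of these runs lying below all of them. ∎

An *attractor* is a set $A\subseteq\mathbb N^d$ that contains the conclusion of every step having all its premises in $A\cup R$ and at least one in $A$. The empty set is an attractor. If $A$ is an attractor, then $\mathrm{Post}_R(A)=A$ and $A\cup R=\mathrm{Reach}(A\cup S)$. In particular, an attractor containing $R$ is an inductive invariant.

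**Lemma 3.4.** *Let $\Phi\supseteq R$ be semilinear, and let $A\subseteq\Phi$ be a semilinear attractor that does not contain $R$. There are a run $\rho$ with $\mathrm{tgt}(\rho)\notin A$ and a semilinear attractor $A'$ such that*
$$A\cup(\mathrm{tgt}(\rho)+P_\rho)\subseteq A'\subseteq\Phi .$$

*Proof of Theorem 3.1 from Lemma 3.4.* Start from $A_0=\emptyset$. As long as $R\not\subseteq A_i$, the lemma gives a run $\rho_i$ and an attractor $A_{i+1}$. If $i<j$ and $\rho_i\trianglelefteq\rho_j$, then $\mathrm{tgt}(\rho_j)\in A_{i+1}\subseteq A_j$, contrary to the choice of $\rho_j$. Since $\trianglelefteq$ is a wqo, the process stops. The last attractor is the desired invariant. ∎

It remains to prove Lemma 3.4. Section 4 shows that the sets we handle are tame. Section 5 shows that sufficiently deep points of a linearization are safe to add. Section 6 selects the linearization and the run $\rho$, and Section 7 constructs $A'$.

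## 4. Geometry of Reachability Relations

A *positive formula* in some given relations is built from these relations and from semilinear predicates using $\wedge$, $\vee$ and $\exists$, with variables ranging over $\mathbb N$. The following proposition is the only result of this section used later.

**Proposition 4.1.** *Let $I$ be the reachability set of a BVAS from a semilinear set. Every set defined by a positive formula in $\to_I^*$ is tame.*

Call a set *VAS-definable* if it is defined by a positive formula in the reachability relations $\to^*$ of some VAS, of any dimensions. We show that such sets are tame, and then that $\to_I^*$ is VAS-definable.

### 4.1 Plain VAS

**Lemma 4.2.** *For every run $\rho$ of a VAS and every finitely generated periodic set $M\subseteq\mathbb N^d$, the set $P_\rho\cap M$ is polyhedral.*

*Proof.* Let $c_0,\dots,c_k$ be the configurations of $\rho$ from leaf to root, and let $M'$ be the periodic set attached to the tag of the leaf. Let $\Pi$ be the set of tuples $x=(x_0,\dots,x_{k+1})$ of vectors of $\mathbb N^d$ such that
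$$x_0\in M',\qquad x_{k+1}\in M,\qquad c_j+x_j\to^*c_j+x_{j+1}\quad(0\le j\le k).$$
By (1), $\Pi$ is periodic. By (2), $P_\rho\cap M$ is a projection of $\Pi$. So it suffices to prove that $\Pi$ is polyhedral.

Let $K_j$ be the set of configurations $q$ such that $c_j+x_j\to^*q\to^*c_j+x_{j+1}$ for some $x\in\Pi$. Let $H_j$ be the set of coordinates that are unbounded on $K_j$.

*Raising the unbounded coordinates.* We claim that there are $z\in\Pi$ and $h_0,\dots,h_k\in\mathbb N^d$, with each $h_j$ positive on $H_j$, such that
$$c_j+z_j\to^*c_j+h_j\to^*c_j+z_{j+1}\qquad(0\le j\le k).\tag{3}$$
Solutions of (3) can be added, by (1). So it is enough to fix $j$ and $i\in H_j$ and find a solution with $h_j(i)>0$.

By Dickson's lemma, $K_j$ contains configurations $q$ and $q+e$ with $e\in\mathbb N^d$ and $e(i)>0$. Let $x,x'\in\Pi$ be their respective witnesses. By monotony,
$$\begin{aligned}
c_j+x'_j+x_j&\to^*q+e+x_j\to^*c_j+x_{j+1}+e+x_j\\
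&\to^*q+e+x_{j+1}\to^*c_j+x'_{j+1}+x_{j+1}.
\end{aligned}$$
Take $z=x+x'$ and $h_j=x_j+x_{j+1}+e$, and take $h_{j'}=z_{j'}$ for $j'\ne j$. This proves the claim.

*A semilinear superset of $\Pi$.* Fix $j$, and write $\bar q$ for $q$ with the coordinates in $H_j$ deleted. Consider the finite graph on the vertices $\bar q$, for $q\in K_j$, with an edge labeled $a$ from $\bar q$ to $\overline{q+a}$ whenever $a$ is an action and $q,q+a\in K_j$. Let $Z_j$ be the set of label sums of closed walks at $\bar c_j$. It is periodic, and it is semilinear by Parikh's theorem.

Let $\Pi'$ be the set of tuples of vectors of $\mathbb N^d$ such that
$$x_0\in M',\qquad x_{k+1}\in M,\qquad x_{j+1}-x_j\in Z_j\quad(0\le j\le k).$$
This set is semilinear and periodic, hence polyhedral.

If $x\in\Pi$, then $K_j$ contains $c_j+nx_j$ and $c_j+nx_{j+1}$ for all $n$. So $x_j$ and $x_{j+1}$ vanish outside $H_j$. A path of the VAS from $c_j+x_j$ to $c_j+x_{j+1}$ stays in $K_j$, and therefore yields a closed walk at $\bar c_j$. Thus $\Pi\subseteq\Pi'$.

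*Equality of the cones.* Let $x\in\Pi'$. For each $j$, choose a closed walk at $\bar c_j$ with label sum $x_{j+1}-x_j$. For $N$ large enough, its actions can be applied in order from $c_j+Nh_j+x_j$. Indeed, the coordinates in $H_j$ are large, and the others dominate the vertices of the walk. Hence $c_j+Nh_j+x_j\to^*c_j+Nh_j+x_{j+1}$. By (1), (3) and monotony, for every $n\in\mathbb N$,
$$c_j+Nz_j+nx_j\to^*c_j+Nh_j+nx_j\to^*c_j+Nh_j+nx_{j+1}\to^*c_j+Nz_{j+1}+nx_{j+1}.$$
So $Nz+nx\in\Pi$ for all $n$, which gives $x\in C(\Pi)$. We conclude that $C(\Pi)=C(\Pi')$. ∎

**Corollary 4.3.** *VAS-definable sets are tame.*

*Proof.* A VAS-definable set is a finite union of projections of sets of the form
$$\Big\{z\ \Big|\ \varphi(z)\wedge\bigwedge_{j=1}^k x_j\to_j^*y_j\Big\},$$
where $\varphi$ is semilinear and $x_j,y_j$ are tuples of variables taken from $z$. Form one VAS on tuples $(z,u_1,\dots,u_k)$, in which the $j$th VAS acts on $u_j$ and no action changes $z$. Start it from the semilinear set of tuples $(z,x_1,\dots,x_k)$ with $\varphi(z)$. The displayed set is a projection of the intersection of its reachability set with the semilinear set of tuples $(z,y_1,\dots,y_k)$. This intersection is tame by Lemmas 3.3 and 4.2. Lemma 2.1 concludes. ∎

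### 4.2 From Branching VAS to Plain VAS

**Lemma 4.4.** *For every BVAS and semilinear set $S$, the set $R=\mathrm{Reach}(S)$ is VAS-definable.*

*Proof.* Add a counter that is $0$ in initial configurations and that every action increments. The original reachability set is a projection of the new one. We may therefore assume that the last counter is larger in the conclusion of a step than in each premise.

By Lemma 3.3, $R=\bigcup_{i=1}^m(b_i+P_i)$ with each $P_i$ periodic. Let $B=\{b_1,\dots,b_m\}$. Since $B$ is finite, $\to_B$ is the step relation of a VAS. Define subsets of $R$ by
$$R_0=B,\qquad R_k=\mathrm{Post}_B\big(S\cup B\cup\mathrm{Step}(R_{k-1})\big),$$
where $\mathrm{Step}(X)$ is the set of conclusions of steps with all premises in $X$. Each $R_k$ is VAS-definable. We show that $R=R_m$.

For $x\in R$, let $t(x)=\{i\mid x+P_i\subseteq R\}$. This set contains every $i$ such that $x\in b_i+P_i$, so it is nonempty. If a step has premises in $R$ and conclusion $y$, then $t(x)\subseteq t(y)$ for each premise $x$, by monotony.

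We prove that $y\in R$ and $|t(y)|\le k$ imply $y\in R_k$, by induction on $k$ and then on the last counter of $y$. The case $k=0$ is vacuous, and the case $y\in S$ is clear. Otherwise, among the steps with premises in $R$ and conclusion $y$, choose one with the fewest premises outside $B$.

If at most one premise is outside $B$, then $x\to_By$ for some premise $x$. The inner induction gives $x\in R_k$, so $y\in R_k$.

Suppose that at least two premises are outside $B$. Let $x$ be any of them, and write another as $b_i+p$ with $p\in P_i$. Then $i\in t(y)$. If $i$ were in $t(x)$, we could replace these two premises by $x+p$ and $b_i$, contradicting the choice of the step. So $t(x)\subsetneq t(y)$, and $x\in R_{k-1}$ by the outer induction. Since $B\subseteq R_{k-1}$, all premises are in $R_{k-1}$, and $y\in R_k$. ∎

*Proof of Proposition 4.1.* Let $I=\mathrm{Reach}(S)$. Extend the BVAS by $d+1$ counters on which all actions are zero, and put
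$$S'=\{(z,0,0)\mid z\in S\}\cup\{(x,x,1)\mid x\in\mathbb N^d\}.$$
The last counter of the target of a run from $S'$ is its number of leaves of the second kind. When there is exactly one, the middle block records its value $x$. Hence $x\to_I^*y$ if and only if $(y,x,1)\in\mathrm{Reach}(S')$. By Lemma 4.4, the relation $\to_I^*$ is VAS-definable, and Corollary 4.3 applies. ∎

## 5. Safe Linearization

**Lemma 5.1.** *Let $I$ be the reachability set of a BVAS from a semilinear set. Let $b\in\mathbb N^d$, and let $P$ be polyhedral, with associated sets $Q_n$. If a semilinear set $\Psi$ contains $\mathrm{Post}_I(b+P)$, then it contains $\mathrm{Post}_I(b+Q_n)$ for some $n$.*

*Proof.* By Proposition 4.1, the set
$$F=\{x\in b+Q\mid\exists y\in\mathbb N^d\setminus\Psi:\ x\to_I^*y\}$$
is a finite union of sets $c+P'$ with $P'$ periodic. By assumption, $F$ is disjoint from $b+P$. It suffices to show that each $c+P'$ is disjoint from $b+Q_n$ for all large $n$.

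For $p\in P'$ we have $c+\mathbb Np\subseteq b+Q$. Hence $p\in P-P$, and $\ell(p)\ge0$ for all $\ell\in E$. Suppose that each $\ell\in E$ is positive somewhere on $P'$. By summing, we get $v\in P'$ on which all these forms are positive. Lemma 2.2(1), with $g=c-b$, puts some $c+kv$ in $b+P$, a contradiction.

So some $\ell\in E$ vanishes on $P'$. Then $c+P'$ is disjoint from $b+Q_n$ whenever $n>\ell(c-b)$. ∎

## 6. Stable Runs

Fix a semilinear attractor $A$ that does not contain $R$. Call a run *exposed* if its target is outside $A$. For an exposed run $\sigma$, define the vector space
$$V(\sigma)=\operatorname{span}\{\mathrm{tgt}(\tau)-\mathrm{tgt}(\sigma)\mid\tau\text{ is exposed and }\sigma\trianglelefteq\tau\}.$$
If $\sigma\trianglelefteq\sigma'$ are both exposed, then $V(\sigma')\subseteq V(\sigma)$. An exposed run $\sigma$ is *stable* if equality holds for every exposed $\sigma'$ above it. Above every exposed run there is a stable one: take an exposed run above it whose space has least dimension.

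**Example.** Take the VAS with actions $(1,0)$ and $(0,1)$, with $S=\{(0,0)\}$ and $A=(1,1)+\mathbb N^2$. The exposed runs are those that stay on an axis. The one-node run has space $\mathbb R^2$ and is not stable. The run from $(0,0)$ to $(1,0)$ is stable, and its space is the horizontal axis.

For an exposed run $\sigma$, put $L_\sigma=P_\sigma\cap V(\sigma)$. This set is periodic and spans $V(\sigma)$. By (2) and induction on runs, $P_\sigma$ is defined by a positive formula in $\to_R^*$. The set $V(\sigma)\cap\mathbb N^d$ is semilinear. So $L_\sigma$ is polyhedral, by Proposition 4.1 and Lemma 2.1.

The first lemma finds a stable run such that, outside $A$, finitely many translates of $L_\sigma$ cover everything derived from the runs above it. This will control branching.

**Lemma 6.1.** *There are a stable run $\sigma$ and a finite set $B\subseteq R$ such that*
$$\mathrm{Post}_R(\mathrm{tgt}(\sigma)+P_\sigma)\subseteq A\cup(B+L_\sigma).$$

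*Proof.* Suppose not. We construct exposed runs $\tau_0,\tau_1,\dots$ with targets $y_0,y_1,\dots$, starting from any exposed run $\tau_0$.

Given $\tau_0,\dots,\tau_{n-1}$, choose a stable run $\sigma_n$ above $\tau_{n-1}$. The inclusion fails for $\sigma_n$ and $B=\{y_0,\dots,y_{n-1}\}$. So there are a run $\alpha_n$ above $\sigma_n$ and a configuration $y_n\notin A$ with
$$\mathrm{tgt}(\alpha_n)\to_R^*y_n\qquad\text{and}\qquad y_n\notin\{y_0,\dots,y_{n-1}\}+L_{\sigma_n}.\tag{4}$$
Let $\tau_n$ be a run with target $y_n$ that has $\alpha_n$ as a subrun. By Lemma 3.2,
$$P_{\tau_{n-1}}\subseteq P_{\sigma_n}\subseteq P_{\alpha_n}\subseteq P_{\tau_n}.$$

The complement of $A$ is semilinear, so infinitely many $y_n$ lie in one linear set $c+M$ disjoint from $A$. Lemma 3.3 gives $m<n$ such that $y_m,y_n\in c+M$, $\tau_m\trianglelefteq\tau_n$, and $v=y_n-y_m\in M$. Then
$$v\in P_{\tau_m}\subseteq P_{\sigma_n}\subseteq P_{\alpha_n}.$$
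Put $x=\mathrm{tgt}(\alpha_n)$. Both $x$ and $x+v$ are targets of runs above $\sigma_n$.

We have $x\to_R^*y_n$, and $x+v\to_R^*y_n+v$ by monotony. Both $y_n$ and $y_n+v$ lie in $c+M$, hence outside $A$. Since $\mathrm{Post}_R(A)=A$, neither $x$ nor $x+v$ is in $A$. So the two runs above $\sigma_n$ are exposed, and the difference $v$ of their targets is in $V(\sigma_n)$.

Thus $v\in L_{\sigma_n}$ and $y_n=y_m+v$, contradicting (4). ∎

The second lemma shows that, by moving up from a stable run, we can force all exposed runs above it to end at any prescribed depth. This will guarantee progress.

**Lemma 6.2.** *Let $\sigma$ be stable with target $b$, and let $Q_n$ be the sets associated with $L_\sigma$. For every $n$ there is an exposed run $\rho$ such that*
$$\mathrm{tgt}(\rho)+P_\rho\subseteq A\cup(b+Q_n).$$

*Proof.* Let $E$ be the set of forms associated with $L_\sigma$. For an exposed run $\alpha$ above $\sigma$, we have $\mathrm{tgt}(\alpha)-b\in L_\sigma$. For $\ell\in E$, call the natural number $\ell(\mathrm{tgt}(\alpha)-b)$ the *$\ell$-depth* of $\alpha$.

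Let $\beta$ be an exposed run above $\alpha$, and put $v=\mathrm{tgt}(\beta)-\mathrm{tgt}(\alpha)$. Since $P_\alpha$ is periodic, each $\mathrm{tgt}(\alpha)+kv$ with $k\in\mathbb N$ is the target of a run above $\alpha$, hence above $\sigma$. It also lies in $b+V(\sigma)$, so it lies in $b+L_\sigma$. Letting $k$ grow gives $\ell(v)\ge0$ for all $\ell\in E$. Thus no depth decreases from $\alpha$ to $\beta$.

By stability, these vectors $v$ span $V(\sigma)$ as $\beta$ varies. No $\ell\in E$ vanishes on $V(\sigma)$. So, for each $\ell$, some $\beta$ has strictly larger $\ell$-depth than $\alpha$.

After at most $n|E|$ such moves from $\sigma$, we reach an exposed run $\rho$ all of whose depths are at least $n$. Every exposed run above $\rho$ then has its target in $b+Q_n$. Every other run above $\rho$ has its target in $A$. ∎

## 7. From Stable Runs to Semilinear Attractors

We now prove Lemma 3.4. Let $A\subseteq\Phi$ be a semilinear attractor that does not contain $R$. Take $\sigma$ and $B$ from Lemma 6.1, and put $b=\mathrm{tgt}(\sigma)$. Let $Q$ and $Q_n$ be the sets associated with $L_\sigma$. Define
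$$I=A\cup R,\qquad\Psi=\Phi\cap\big(A\cup(B+Q)\big).$$
The set $\Psi$ is semilinear, and $I=\mathrm{Reach}(A\cup S)\subseteq\Phi$.

We first check that $\mathrm{Post}_I(b+L_\sigma)\subseteq\Psi$. Consider a $\to_I$-path starting in $b+L_\sigma\subseteq R$. It stays in $I$, hence in $\Phi$. If one of its steps uses a side premise in $A$, then the path enters $A$ and remains there. Otherwise it is a $\to_R$-path, and it ends in $A\cup(B+Q)$ by Lemma 6.1.

Lemma 5.1 now gives an $n$ such that the set
$$Z=\mathrm{Post}_I(b+Q_n)$$
is contained in $\Psi$. By monotony, $Z+Q\subseteq Z$. We show that $A'=A\cup Z$ has the required properties.

- **It is contained in $\Phi$.** Both $A$ and $\Psi$ are.

- **It is semilinear.** Let $Y=Z\cap(B+Q)$. Since $Z\subseteq\Psi$, we have $A'=A\cup Y$. Moreover $Y+Q\subseteq Y\subseteq B+Q$, so Lemma 2.2(2) applies.

- **It is an attractor.** Consider a step with conclusion $y$ and premises $x_1,\dots,x_k\in A'\cup R$, at least one of which is in $A'$. If no premise is in $Z$, then $y\in A$ because $A$ is an attractor. Otherwise, say $x_1\in Z$. We have $I\cup Z\subseteq I+Q$, because $Z\subseteq A\cup(B+Q)$ and $B\subseteq R$. So for $j\ge2$ we can write $x_j=z_j+q_j$ with $z_j\in I$ and $q_j\in Q$. The configurations
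$$x_1+q_2+\dots+q_k,\quad z_2,\ \dots,\ z_k$$
have the same sum as the original premises, so they are also the premises of a step with conclusion $y$. The first is in $Z$ and the others are in $I$. Hence $y\in Z$.

- **It absorbs a new run.** Lemma 6.2 gives a run $\rho$ with $\mathrm{tgt}(\rho)\notin A$ and $\mathrm{tgt}(\rho)+P_\rho\subseteq A\cup(b+Q_n)\subseteq A'$.

This proves Lemma 3.4, and with it Theorem 3.1. ∎

## 8. Conclusion

The invariant theorem for BVAS follows from two uses of the well-quasi-order on runs, beyond the known geometry of Section 4. One finds a stable run from which the attractor can be enlarged. The other shows that only finitely many enlargements occur. Like the proof in [1], ours gives no bound on the size of the invariant, and hence no complexity bound for reachability.
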